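# A necessary and sufficient condition for Cannon–Thurston maps between trees of hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halder and Sardar proved that an inclusion of trees of hyperbolic spaces with fibrewise Cannon–Thurston maps has a Cannon–Thurston map, under two further hypotheses: the edge spaces are uniformly undistorted, and the fibrewise projections agree up to bounded error. We remove the first hypothesis and replace the second by a necessary and sufficient condition. In particular the projection error may grow subexponentially, and this rate is optimal. For graphs of groups we obtain a limit set condition that allows distorted edge groups and covers both the Halder–Sardar theorem and the acylindrical case.

## 1. Introduction

### Setting

A *tree of spaces* [BF, M1] is a geodesic space $(Y,d)$ with a 1-Lipschitz surjection $\pi:Y\to S$ onto a simplicial tree, such that the following hold with uniform constants.

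* The vertex spaces $Y_v=\pi^{-1}(v)$ and the edge spaces $Y_e=\pi^{-1}(\text{midpoint of }e)$ are hyperbolic geodesic spaces in their path metrics $d_v,d_e$. They are uniformly properly embedded in $Y$.
* Over the interior of an edge $e=[v,w]$, the space is the product $Y_e\times(0,1)$. It is attached to $Y_v$ and $Y_w$ by quasi-isometric embeddings, with images $Y_{ev}$ and $Y_{ew}$.

We always assume that the total space is hyperbolic. A *pair* $Y\subset X$ consists of trees of spaces $\pi:X\to T$ and $\pi|_Y:Y\to S\subset T$. Here $Y$ has the induced path metric and attaching maps, and is uniformly properly embedded in $X$.

Let $f:Y\to X$ be a coarsely Lipschitz map between hyperbolic spaces, and fix $o\in Y$. Write $(a|b)$ for the Gromov product at $o$, and put $(a|b)'=(fa|fb)_{fo}$. *Mitra's criterion* is
$$(a_n|b_n)\to\infty\ \Longrightarrow\ (a_n|b_n)'\to\infty. \tag{M}$$
It implies that $f$ has a *Cannon–Thurston (CT) map*: a map $\partial f:\partial Y\to\partial X$ such that $y_n\to\xi$ implies $f(y_n)\to\partial f(\xi)$. If $Y$ is proper, the converse holds by compactness. For a pair, $f$ is the inclusion.

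### Previous results

Mitra [M1] proved that $X_v\to X$ has a CT map. Kapovich and Sardar [KS, Chapter 8] proved this for $\pi^{-1}(S)\to X$, where $S$ is any subtree. The strongest general result we know is the following.

**Theorem (Halder–Sardar [HS, Theorem C]).** *Let $Y\subset X$ be a pair of proper spaces whose vertex and edge inclusions have CT maps. Then $Y\to X$ has a CT map, provided that:*

1. *the maps $Y_e\to X_e$ are uniform quasi-isometric embeddings;*
2. *(projection condition) the nearest point projections $Y_v\to Y_{ev}$ and $X_v\to X_{ev}$ agree on $Y_v$ up to a uniform error.*

The acylindrical case is treated separately in [HS, §7.2], following an observation of Tomar. It shows that (2) is not necessary. Some hypothesis is needed, since CT maps need not exist [BR], even for such pairs [HMS].

### New results

Fix a root $v_0\in S$ and a base point $o\in Y_{v_0}$. The *level* of a vertex $v$ is $|v|=d(v_0,v)$. A *vertex point* is a point $y$ of some $Y_v$, and its level is $|y|=|v|$. Let $Y^v$ be the set of vertex points over $v$ and its descendants.

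Let $v\ne v_0$ have parent $v^-$, and let $e=[v,v^-]$. For $y\in Y_v$, choose a point $Py\in Y_{ev}$ that is $d_v$-nearest to $y$, up to an error of 1. Push it across $e$ to get $gy\in Y_{v^-}$. For $j\le |y|$, the *gate of $y$ at level $j$* is
$$g_jy=g^{|y|-j}y .$$
For a pair, let $P^X:X_v\to X_{ev}$ be the analogous projection in $X$, and set
$$\mu(v)=\inf_{y\in Y^v}(y|g_{|v|}y)',\qquad m_j=\inf_{|y|=j}(y|gy)',\qquad R_j=\sup_{|v|=j,\ y\in Y_v}d_{X_v}(Py,P^Xy).$$

**Theorem 1.1.** *Let $Y\subset X$ be a pair of proper spaces.*

*(a) The inclusion has a CT map if and only if every $Y_v\to X$ has a CT map and $\mu(v_j)\to\infty$ along every geodesic ray $v_0,v_1,\dots$ of $S$.*

*Now assume that every $Y_v\to X$ has a CT map. By [M1], this holds if every $Y_v\to X_v$ has one.*

*(b) For $Y\to X$ to have a CT map, $m_j\to\infty$ is necessary and $m_j/\log j\to\infty$ is sufficient.*

*(c) If the $R_j$ are finite and $R_j\le e^{o(j)}$, then $Y\to X$ satisfies (M), and so has a CT map.*

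*(d) Part (c) holds without properness if the maps $Y_v\to X_v$ satisfy Mitra's criterion uniformly over all vertices and base points.*

No hypothesis is made on the maps $Y_e\to X_e$. Part (a) determines exactly when [HS, Question 3] has a positive answer. The Halder–Sardar theorem is the case of (c) in which $R_j$ is bounded, so its hypothesis (1) can be deleted. The rates in (b) and (c) are optimal (Example 6.1).

For groups, let $G$ be a hyperbolic group acting cocompactly and without inversions on a tree $T$. Let $H<G$ be a hyperbolic subgroup acting cocompactly on a subtree $S$. In both actions, assume that vertex stabilizers are hyperbolic and that edge stabilizers are quasiconvex in the adjacent vertex stabilizers. This includes the subgraphs of subgroups of [HS].

Let $e$ be an edge of $S$ at $v$. Consider the vertices $w\in S$ with $d(v,w)=N$ and $e\subset[v,w]$. Let $\Lambda_N(v,e)\subset\partial G_v$ be the closure of the union of the limit sets $\Lambda(G_v\cap G_w)$ over these $w$. These compact sets decrease with $N$. Let $\Lambda_\infty(v,e)$ be their intersection.

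**Theorem 1.2.** *Suppose that each $H_v\to G_v$ has a CT map $\partial i_v$, and that*
$$(\partial i_v)^{-1}\big(\Lambda_\infty(v,e)\big)\subset\partial H_e \tag{1.1}$$
*for each edge $e$ of $S$ at $v$. Then $H\to G$ has a CT map.*

The projection condition implies (1.1), even with the larger set $\Lambda_1(v,e)=\partial G_e$. Indeed, a sequence converging to a point outside $\partial H_e$ has bounded projection to $H_e$, and hence to $G_e$. So Theorem 1.2 contains [HS, Theorem A], without the assumption that $H_e$ is undistorted. For acylindrical splittings $\Lambda_\infty$ is empty, and (1.1) is automatic.

In the family used for the counterexamples of [HMS], the exact criterion becomes a test on two boundary points.

**Corollary 1.3.** *Let $Q$ be a malnormal quasiconvex subgroup of a hyperbolic group $A$. Let $\varphi:Q\to Q$ be an injective endomorphism with quasiconvex image, and suppose that $G=A*_\varphi$ is hyperbolic, with stable letter $t$. Let $U<A$ be hyperbolic with $U\cap Q=1$, and let $H=\langle U,t\rangle=U*\langle t\rangle$.*

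*Then $H\to G$ has a CT map if and only if $U\to G$ has one and neither $t^{\infty}$ nor $t^{-\infty}$ lies in the limit set of $U$ in $\partial G$.*

The obstruction here is due to Halder, Mj and Sardar [HMS]. They also prove continuity away from the orbits of $t^{\pm\infty}$ when $U\to A$ has a CT map. What is new is that there is no other obstruction.

These results follow from a criterion for maps into an arbitrary hyperbolic space. A *$K$-horizontal path* is a sequence of vertex points lying over the consecutive vertices of a geodesic in $S$, with successive distances at most $K$. As a degenerate case we allow two points of one vertex space at distance at most $K$. The ends of such a path are *$K$-linked*. We write $[a,b]$ for a geodesic of $Y$ and $[a,b]_v$ for a geodesic of $Y_v$.

**Theorem 1.4.** *Let $Y$ be a hyperbolic tree of spaces, $X$ any hyperbolic geodesic space, and $f:Y\to X$ coarsely Lipschitz. Neither space need be proper. Then (M) holds if and only if the following three conditions hold.*

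* **(V)** *If $|v_n|$ is bounded and $d(o,[a_n,b_n]_{v_n})\to\infty$, then $(a_n|b_n)'\to\infty$.*
* **(H)** *For each $K$, if $a_n,b_n$ are $K$-linked and $(a_n|b_n)\to\infty$, then $(a_n|b_n)'\to\infty$.*
* **(G)** *$\inf\{(y|g_jy)':|y|\ge j\}\to\infty$ as $j\to\infty$.*

The only construction we need from the theory of trees of spaces is Mitra's ladder. The existence theorems of [KS] and [HS] are not used. Comparing fibrewise projections, and replacing test sequences by simpler ones, are ideas from [HS]. The relation between horizontal paths and boundary identifications appears in [KS, Chapter 8] and [BHLM].

## 2. Geometry of a tree of spaces

"Uniform" means depending only on the structure constants and on stated parameters such as $K$ and $r$. The letter $C$ denotes varying uniform constants.

We use the Morse lemma, and the fact that quasi-isometric embeddings of hyperbolic spaces coarsely commute with projections to geodesics. We also use the following standard facts about the projection $P$ to a quasiconvex subset $E$ of a hyperbolic space; see [M1, §3] and [KS, Chapter 1].

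* **(P1)** If $x\in[a,Pa]$, then $d(x,Pa)\le d(x,E)+1$. For $z\in E$, the product $(a|z)_{Pa}$ is uniformly bounded.
* **(P2)** There is a uniform $D_0$ with the following property. If $d(Pa,Pb)>D_0$, then $[Pa,Pb]$ lies uniformly near $[a,b]$, and each $z\in E$ has uniformly close projections to these two geodesics. Otherwise the projection of $E$ to $[a,b]$ has uniformly bounded diameter.
* **(P3)** The set $P([a,b])$ lies uniformly near $[Pa,Pb]$.

We also need the chain inequality behind visual metrics (compare [BH, III.H.3]). For some $\varepsilon>0$ depending only on the hyperbolicity constant,
$$e^{-\varepsilon(x_0|x_m)_p}\le 2\sum_{i=1}^m e^{-\varepsilon(x_{i-1}|x_i)_p}. \tag{2.1}$$
To prove it, choose $\varepsilon$ so that for chains of length three the left side is at most twice the largest summand. Then induct, splitting the chain at the term where the partial sums pass half the total.

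Since $\pi$ is 1-Lipschitz, $K$-horizontal paths are uniform quasigeodesics. Being linked is stable under perturbation. Suppose that $x,x'$ are $K$-linked and that $x''$ is a vertex point within $r$ of $x'$. Then $x,x''$ are uniformly linked: follow the given path as far as the median of $\pi x,\pi x',\pi x''$, and continue with points of $[x',x'']$.

**Lemma 2.1 (Mitra [M1, §3]).** *If $a,b\in Y_v$, then every vertex point within $r$ of $[a,b]$ is uniformly linked to a point of $[a,b]_v$.*

*Proof.* We recall the construction. Put $\lambda_v=[a,b]_v$ and work outwards from $v$. Given $\lambda_u$ and an edge $e=[u,w]$ leading away from $v$, project the endpoints of $\lambda_u$ to $Y_{eu}$. If the projections are at most $D_0$ apart, stop at $e$. Otherwise push them across $e$ and join them by a geodesic $\lambda_w$ of $Y_w$.

By (P2) and the Morse lemma, $\lambda_w$ lies uniformly near $\lambda_u$. So every point of $L=\bigcup\lambda_u$ is uniformly linked to a point of $\lambda_v$.

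Define $\rho$ on $Y_u$ to be the projection to $\lambda_u$, whenever $\lambda_u$ exists. Beyond an edge $e=[u,w]$ at which we stopped, let $\rho$ be constant, with value in $\rho(Y_{eu})$. This map is uniformly coarsely Lipschitz on vertex spaces. By (P2) and coarse commutation, it sends the two ends of each segment $\{p\}\times[0,1]$ to uniformly close points.

Since vertex spaces are uniformly properly embedded, $\rho$ gives a uniformly coarsely Lipschitz retraction of $Y$ onto $L$. Hence $L$ is uniformly quasiconvex, and the lemma follows by perturbation. ∎

A horizontal path between bounded levels has boundedly many steps. So Lemma 2.1 gives
$$|v_n|\text{ bounded and }d(o,[a_n,b_n]_{v_n})\to\infty\ \Longrightarrow\ (a_n|b_n)\to\infty. \tag{2.2}$$

**Lemma 2.2.** *Let $x\in[a,b]_v$. A vertex point $z$ within $r$ of both $[x,a]$ and $[x,b]$ is uniformly linked to $x$. In particular, $x$ is uniformly linked to a vertex point within 1 of $[a,b]$.*

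*Proof.* By Lemma 2.1, $z$ is uniformly linked to points $s_0,s_0'\in[a,b]_v$ on opposite sides of $x$. If $z\in Y_v$, then $s_0$, $s_0'$ and $x$ are all uniformly near $z$.

Otherwise we have horizontal paths $(s_i)$ and $(s_i')$ over the same geodesic $u_0,\dots,u_m$, both ending at $z$. The points $s_i,s_{i+1}$ are uniformly near a common point of the edge space between them, and so are $s_i',s_{i+1}'$. By the Morse lemma, $[s_i,s_i']_{u_i}$ and $[s_{i+1},s_{i+1}']_{u_{i+1}}$ are at uniformly bounded Hausdorff distance. Starting at $x$, step from each of these segments to the next. The resulting horizontal path ends at $z$.

For the last assertion, take $z$ near a centre of the triangle $x,a,b$ in $Y$. ∎

Write $u\wedge v$ for the level of the last common ancestor of $u$ and $v$.

**Lemma 2.3.** *Let $y$ be a vertex point and let $j\le|y|$.*

*(i) If $|y|>0$, then $(y|Py)\ge |y|-C$.*

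*(ii) $(y|g_jy)\ge j-C$.*

*(iii) If a vertex point $z$ is within $r$ of $[y,g_jy]$, then $\pi z\wedge\pi y\ge j-r-C$.*

*Proof.* Let $v=\pi y$. If $j=|y|$, then (ii) and (iii) are clear. Assume $v\neq v_0$, and let $e$ be its parent edge.

Suppose that $[y,Py]$ meets $Y_e$, and push an intersection point into $Y_{ev}$. By Lemma 2.1, the resulting point is uniformly linked to some $x\in[y,Py]_v$. Both points lie in $Y_v$, so they are uniformly close. By (P1), $x$ is then uniformly close to $Py$. Thus the part of $[y,Py]$ after its first meeting with $Y_e$ has uniformly bounded length.

Consequently, for every vertex point $p$ on the root side of $e$,
$$(y|Py)_p\ge d(\pi p,v)-C .$$
The same holds with $gy$ in place of $Py$. Taking $p=o$ gives (i).

Let $w$ be the ancestor of $v$ at level $j<|y|$, and suppose that $w\in[\pi p,v]$. Apply the estimate to each step of the chain $y,gy,\dots,g_jy$, and sum the geometric series in (2.1). This gives
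$$(y|g_jy)_p\ge d(\pi p,w)-C .$$
Taking $p=o$ proves (ii). For (iii) we may assume $i=\pi z\wedge v<j$. Taking $p=z$ then gives $r\ge(y|g_jy)_z\ge j-i-C$. ∎

**Lemma 2.4.** *There are uniform $D,K_0$ with the following property. Let $a,b\in Y_v$ and $j\le |v|$, and suppose that $d(g_ia,g_ib)>D$ for all $j\le i<|v|$. Then $g_ja$ and $g_jb$ are each $K_0$-linked to a point of $[a,b]_v$.*

*Proof.* Take $D=D_0+2$. By (P2) and the Morse lemma, the vertex space geodesic from $g_ia$ to $g_ib$ lies uniformly near the one from $g_{i+1}a$ to $g_{i+1}b$. Step from each geodesic to the next. ∎

## 3. Proof of Theorem 1.4

Condition (M) implies (H) trivially, (V) by (2.2), and (G) by Lemma 2.3(ii).

Conversely, assume (V), (H) and (G). Since $f$ is coarsely Lipschitz, it suffices to verify (M) for vertex points.

Fix a nonprincipal ultrafilter on $\mathbb N$. In this section, limits, boundedness and assertions about the index $n$ refer to this ultrafilter. Conditions (V) and (H) remain valid in this sense, since a counterexample would have a subsequence that is an ordinary counterexample.

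A sequence of points or sets *diverges* if its distance from $o$ tends to infinity. A sequence of sets that does not diverge contains a bounded sequence of points. A sequence of vertex points is *low* if its levels are bounded. The words *near* and *linked* refer to constants independent of $n$.

For sequences $a=(a_n)$ and $b=(b_n)$, write
$$a\sim b\ \text{ if }\ (a_n|b_n)\to\infty,\qquad a\approx b\ \text{ if }\ a\sim b\ \text{ and }\ (a_n|b_n)'\to\infty .$$
Both relations are symmetric and transitive. We must show that $a\sim b$ implies $a\approx b$. We use four observations.

* **(E1)** If $a\sim b$ and $z_n$ is near $[a_n,b_n]$, then $z\sim a$. If $z$ diverges and $z_n$ is near $[o,a_n]$, then $z\sim a$.
* **(E2)** If $|v_n|$ is bounded and $[a_n,b_n]_{v_n}$ diverges, then $a\approx b$. This follows from (V) and (2.2).
* **(E3)** If $x$ is low and divergent, and $z$ is linked to $x$, then $x\approx z$. Indeed, a bounded point on the linking path would be boundedly many steps from $x_n$. So these quasigeodesics diverge, $x\sim z$, and (H) applies.
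* **(E4)** If $j_n\to\infty$ and $j_n\le|a_n|$, then $a\approx(g_{j_n}a_n)$. This follows from (G) and Lemma 2.3(ii).

### Step 1. If $a\sim b$ and both are low, then $a\approx b$.

The geodesic $[a_n,b_n]$ crosses each of the boundedly many edge spaces over $[\pi a_n,\pi b_n]$. Choose a crossing point in each, and push it into both adjacent vertex spaces. By (E1) and (E3), this reduces us to the case in which $a_n$ and $b_n$ lie in one space $Y_{v_n}$.

By (E2), we may assume that $[a_n,b_n]_{v_n}$ contains a bounded point $x_n$. Put $r_n=\frac12d(x_n,[a_n,b_n])$, so that $r_n\to\infty$. Let $a_n'$ and $b_n'$ be the points of $[a_n,b_n]_{v_n}$ at $d_{v_n}$-distance $r_n$ from $x_n$, towards $a_n$ and $b_n$ respectively. The subsegments $[a_n,a_n']_{v_n}$ and $[b_n',b_n]_{v_n}$ diverge. So $a\approx a'$ and $b\approx b'$.

Let $z_n$ be a vertex point near a centre of the triangle $x_n,a_n,b_n$ in $Y$. Its distance from $[x_n,a_n']$ is at least $r_n-C$. By thinness of triangles, $z_n$ is near both $[a_n',a_n]$ and $[a_n',b_n]$. Lemma 2.2 shows that $z$ is linked to $a'$. Similarly it is linked to $b'$. By (E3), $a'\approx z\approx b'$.

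### Step 2. If $a\sim b$ and each is linked to a low sequence, then $a\approx b$.

A sequence linked to a divergent low sequence can be replaced by that sequence, by (E3). A sequence linked to a bounded sequence is linked to $o$. By Step 1 and symmetry, we may therefore assume that $a$ is linked to $o$, and that $b$ is either low or linked to $o$.

On the horizontal path from $o$ to $a_n$, choose $z_n$ near a centre of $o,a_n,b_n$. Then $z$ diverges, $z_n$ is near $[o,b_n]$, and $z\approx a$ by (E1) and (H). If $b$ is linked to $o$, then $z$ is linked to $b$, and (H) gives $z\approx b$.

Suppose that $b$ is low. It suffices to link $z$ to a divergent low sequence, because then (E3) and Step 1 give $z\approx b$.

Subdivide $[o,b_n]$ as in Step 1. We find that $z_n$ is near $[c_n,c_n']$, where $c_n,c_n'\in Y_{w_n}$ and $|w_n|$ is bounded. If $[c_n,c_n']_{w_n}$ diverges, Lemma 2.1 gives the required link.

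Otherwise this segment contains a bounded point $x_n$. After possibly exchanging $c$ and $c'$, the point $z_n$ is near $[x_n,c_n]$. Choose $x_n'\in[x_n,c_n]_{w_n}$ at $d_{w_n}$-distance $\frac12d(x_n,z_n)$ from $x_n$. Then $z_n$ is near $[x_n',c_n]$, and $[x_n',c_n]_{w_n}$ diverges. Lemma 2.1 again gives the link.

### Step 3. Sequences with a divergent gate.

Call $a$ *pinned* if $|a_n|\to\infty$ and the sequence $g_ja=(g_ja_n)$ is bounded for every fixed $j$. We show that *a divergent sequence $a$ that is not pinned satisfies $a\approx c$ for some low $c$.*

We may assume that $|a_n|\to\infty$ and that $g_ja$ diverges for some $j$.

Suppose that $g_ka$ diverges. We claim that the vertex space geodesics from $g_{k+1}a_n$ to $Pg_{k+1}a_n$ diverge. A bounded point on such a geodesic would be near the parent edge space, because every path to $o$ crosses that edge space. By (P1) it would then be near $g_ka_n$, a contradiction. So (E2) and (E3) give $g_{k+1}a\approx g_ka$. In particular $g_{k+1}a$ diverges.

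By induction, $g_ka\approx g_ja$ for every fixed $k\ge j$. Hyperbolicity now gives
$$\lim_n(a_n|g_ja_n)'\ge\lim_n(a_n|g_ka_n)'-C .$$
By (G), the right side tends to infinity with $k$. The same argument works in $Y$, by Lemma 2.3(ii). Hence $a\approx g_ja$.

### Step 4. If $a$ is pinned, $a\sim b$, and $k_n=\pi a_n\wedge\pi b_n\to\infty$, then $a\approx b$.

By (E4), we may replace $a_n$ and $b_n$ by their gates at level $k_n$. Then both lie in one space $Y_{v_n}$ with $|v_n|=k_n$. The sequence $a$ is still pinned, since $g_jg_k=g_j$ for $j\le k$.

*Claim A. If $w$ diverges and $w_n$ is near $[o,a_n]$, then $\pi w_n\wedge v_n\to\infty$.*

For each fixed $j$, the geodesics $[o,g_ja_n]$ stay in a bounded set. So $w_n$ lies within a constant of $[g_ja_n,a_n]$, and this constant is independent of $j$. Lemma 2.3(iii) proves the claim.

*Claim B. If $x_n\in[a_n,b_n]_{v_n}$, then $x\sim a$.*

By Lemma 2.2 and (E1), $x$ is linked to a sequence $z\sim a$. If the linking paths diverge, then $x\sim z$ and we are done.

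Otherwise they contain bounded points $u_n$. The subpath from $u_n$ to $z_n$ is at bounded Hausdorff distance from $[o,z_n]$. Since $z\sim a$, these subpaths contain a divergent sequence $w$ with $w_n$ near $[o,a_n]$. But the linking path is horizontal, so $\pi u_n\in[v_n,\pi w_n]$. Hence $\pi w_n\wedge v_n\le|u_n|$ is bounded. This contradicts Claim A, and proves Claim B.

Now let $i_n$ be the largest $i\le k_n$ with $d(g_ia_n,g_ib_n)\le D$, or $-1$ if there is none. If $i_n\to\infty$, then (E4) and (H) give
$$a\approx(g_{i_n}a_n)\approx(g_{i_n}b_n)\approx b .$$

Suppose instead that $i_n$ is bounded. For each large fixed $j$, Lemma 2.4 gives points $x_n^j,y_n^j\in[a_n,b_n]_{v_n}$ that are $K_0$-linked to $g_ja_n$ and $g_jb_n$ respectively. Claim B gives $x^j\sim y^j$. The sequences $g_ja$ and $g_jb$ are low, so Step 2 gives $x^j\approx y^j$. Consider the chain
$$a_n,\quad g_ja_n,\quad x_n^j,\quad y_n^j,\quad g_jb_n,\quad b_n,$$
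and the products $(\cdot|\cdot)'$ of its five consecutive pairs.

* The first and last have lower bounds tending to infinity with $j$, by (G).
* The second and fourth pairs are joined by $K_0$-horizontal paths at levels at least $j$. Their products in $Y$ are therefore at least $j-C$. Since $K_0$ is independent of $j$, (H) gives lower bounds in $X$ tending to infinity with $j$.
* The middle product tends to infinity with $n$.

By hyperbolicity, $(a_n|b_n)'$ is at least the minimum of these five products, less a uniform constant. Take the limit in $n$ and then let $j\to\infty$. This gives $a\approx b$.

### Step 5. Conclusion.

Let $a\sim b$. If neither sequence is pinned, apply Steps 3 and 1. If one is pinned and $\pi a_n\wedge\pi b_n\to\infty$, apply Step 4. It remains to treat the case in which $\pi a_n\wedge\pi b_n$ is a constant $j_0$.

Suppose that $a$ is pinned. For $j_0\le j\le|a_n|$, choose $c_n^j\in[a_n,b_n]$ over the ancestor of $\pi a_n$ at level $j$. For each fixed $j$, (E1) and Step 1 give $c^j\approx c^{j_0}$.

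Let $j_n$ be the largest $j$ in this range with $(c_n^j|c_n^{j_0})'\ge j$. Then $j_n\to\infty$, and the sequence $c_n=c_n^{j_n}$ satisfies $c\sim a$ and $c\approx c^{j_0}$. Since $\pi a_n\wedge\pi c_n=j_n$, Step 4 gives $a\approx c$.

Thus $a$ is $\approx$-equivalent to a low sequence. If $a$ is not pinned, this holds by Step 3. The same applies to $b$, and Step 1 finishes the proof. ∎

## 4. Proof of Theorem 1.1

Condition (H) holds for every pair. A $K$-horizontal path of $Y$ is $K$-horizontal in $X$, so it is a uniform quasigeodesic in both spaces. Moreover, sets that diverge in $Y$ diverge in $X$.

**Lemma 4.1.** *Let $X$ be proper, and fix $j\ge1$ and $M$. Only finitely many vertices $v$ of level $j$ admit points $a,b\in Y^v$ with $(a|b)'\le M$.*

*Proof.* The geodesic $[a,b]_X$ contains a point $z$ within $M+C$ of $o$. If $\pi z$ lies in the subtree of $T$ spanned by $v$ and its descendants, then $[o,z]_X$ meets $X_v$.

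Otherwise $z$ lies on a subsegment of $[a,b]_X$ with both ends in $X_v$. By Lemma 2.1 in $X$, a vertex point within 1 of $z$ is uniformly linked to a point of $X_v$. The linking path has at most $j+M+C$ steps.

In both cases $X_v$ meets a compact ball that is independent of $v$. Distinct vertex spaces are at distance at least 1, so only finitely many meet this ball. ∎

**Proof of (a).** A CT map gives (M), and hence (V) and (G). Condition (V) gives Mitra's criterion for each $Y_v\to X$, and (G) gives $\mu(v_j)\to\infty$.

Conversely, assume the two conditions in (a). Suppose that (V) fails. By Lemma 4.1, we may pass to a subsequence with $v_n=v$ constant and $(a_n|b_n)'$ bounded. Since $Y$ is proper, each ball of $Y_v$ is covered by finitely many sets of uniformly bounded $d_v$-diameter. So a further subsequence of $a_n$ converges to a point of $\partial Y_v$. The corresponding $b_n$ converge to the same point. This contradicts the existence of a CT map for $Y_v\to X$.

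It remains to prove (G), which says that $\inf_{|v|=j}\mu(v)\to\infty$. If $w$ is a descendant of $v$ and $y\in Y^w$, then $y$ and $g_{|w|}y$ have the same gate at level $|v|$. Hence
$$\mu(w)\ge\mu(v)-C .$$

Suppose that $\mu(w)\le M$ for vertices $w$ of arbitrarily high level. These vertices and their ancestors form an infinite subtree on which $\mu\le M+C$. By Lemma 4.1 this subtree has finitely many vertices at each level. By König's lemma it contains a ray, contrary to hypothesis. So (G) holds, and Theorem 1.4 applies.

**Proof of (b).** Condition (G) implies $m_j\to\infty$. Conversely, for $|y|>j$, inequality (2.1) in $X$ gives
$$e^{-\varepsilon(y|g_jy)'}\le2\sum_{i>j}e^{-\varepsilon m_i}.$$
If $m_i/\log i\to\infty$, the right side tends to 0. For $|y|=j$ we have $(y|y)'\ge j$. So (G) holds. Condition (V) holds as in (a).

**Proof of (c).** Let $y\in Y_v$ with $|v|=j$. Lemma 2.3(i) in $X$ gives $(y|P^Xy)'\ge j-C$. A path of length at most $R_j$ joins $P^Xy$ to $Py$ in $X_v$, and it stays at distance at least $j$ from $o$. Subdivide it into steps of length at most 1 and apply (2.1):
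$$e^{-\varepsilon m_j}\le C(R_j+1)e^{-\varepsilon j}.$$
Thus $m_j\ge j-o(j)$, and (b) applies.

**Proof of (d).** The proofs of (H), and of (G) from the bound on $R_j$, did not use properness. So we need only verify (V).

The uniformity hypothesis means that, for $p,a,b\in Y_v$, a bound on $d_{X_v}(p,[a,b]_{X_v})$ gives a bound on $d_v(p,[a,b]_v)$, independently of $v,p,a,b$. By (2.2) in $X$, it suffices to prove the following statement for each $j$.

> Let $a_n,b_n\in Y_{v_n}$ with $|v_n|=j$. If the geodesics $[a_n,b_n]_{X_{v_n}}$ meet a fixed bounded set, then so do the geodesics $[a_n,b_n]_{v_n}$.

We induct on $j$. By uniformity, it is enough to find a bounded sequence $p_n\in Y_{v_n}$. For $j=0$, take $p_n=o$.

For $j>0$, a bounded point of $[a_n,b_n]_{X_{v_n}}$ is near the parent edge space of $X$. By (P3), the $X_{v_n}$-geodesics from $P^Xa_n$ to $P^Xb_n$ meet a bounded set. Since $R_j<\infty$, the Morse lemma gives the same for the $X_{v_n^-}$-geodesics from $ga_n$ to $gb_n$. By induction, the geodesics $[ga_n,gb_n]_{v_n^-}$ meet a bounded set. They lie uniformly near the edge space of $Y$ containing their endpoints, and hence near $Y_{v_n}$. This provides $p_n$. ∎

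## 5. Groups

Take the usual tree of spaces $X\to T$ for $G$, with locally finite graphs as vertex and edge spaces. After adding finitely many $G$-orbits of edges to these graphs, we can choose an $H$-equivariant family of connected cocompact subgraphs $Y_v,Y_e$, compatible with the attaching maps. This gives a pair $Y\subset X$ of proper spaces, as in [HS, §7]. The groups $G$ and $H$, and their vertex and edge stabilizers, act properly and cocompactly on the corresponding spaces.

Let $K_1$ be the linking constant of Lemma 2.1 for $X$, with $r=0$. For $v\ne w$, let $E(v,w)\subset X_v$ be the set of points that are $K_1$-linked in $X$ to a point of $X_w$. Lemma 2.1 immediately gives:

> **(∗)** If $a,b\in X_v$ and $E(v,w)\cap[a,b]_{X_v}$ has diameter at most $R$, then every subsegment of $[a,b]_X$ with both ends in $X_w$ has length at most $R+2K_1d(v,w)$.

### Proof of Theorem 1.2

Fix an edge $e$ of $S$ at $v$, and a bounded set $B\subset Y_{ev}$ with $H_eB=Y_{ev}$. Let $Z$ be the set of points of $Y_v$ that have a nearest point of $Y_{ev}$ in $B$, up to error 1.

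By (P1), the limit set of $Z$ in $\partial H_v$ misses $\partial H_e$. Its image under $\partial i_v$ is compact, and misses $\Lambda_\infty(v,e)$ by (1.1). So for some $N$, the closure of $Z$ in $X_v\cup\partial X_v$ misses $\Lambda_N(v,e)$. Hence the Gromov products in $X_v$ satisfy
$$\sup\{(y|\zeta)_b:\ y\in Z,\ \zeta\in\Lambda_N(v,e),\ b\in B\}<\infty. \tag{5.1}$$
There are finitely many $H$-orbits of pairs $(v,e)$, so one $N$ works for all of them.

Consider the sets $E(v,w)$, indexed by the vertices $w\in T$ with $d(v,w)=N$. This family is $G_v$-equivariant. It is locally finite, because a ball of $X$ meets only finitely many vertex spaces. Since $G_v$ acts cocompactly on $X_v$, the indices of the nonempty members form finitely many $G_v$-orbits, and $G_v\cap G_w$ acts coboundedly on $E(v,w)$.

An infinite subgroup of a hyperbolic group has at least two limit points. So there is a constant $C_1$ such that each $E(v,w)$ has one of two forms:

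* it has diameter at most $C_1$;
* it lies within $C_1$ of the union of the geodesic lines of $X_v$ with both ends in $\Lambda(G_v\cap G_w)$.

Now suppose that $w\in S$ and $e\subset[v,w]$. Let $y\in Z$ and $b\in B$. A point near a line $(\zeta,\zeta')$ is near one of the rays $[b,\zeta)$ and $[b,\zeta')$. If it also lies on $[b,y]_{X_v}$, and $\zeta,\zeta'\in\Lambda_N(v,e)$, then (5.1) bounds its distance from $b$. So in both cases $E(v,w)\cap[b,y]_{X_v}$ has diameter at most a constant $R$, independent of $w,y,b$.

By $H$-equivariance, we may choose $R$ so that
$$\operatorname{diam}\big(E(v,w)\cap[y,Py]_{X_v}\big)\le R$$
whenever $|v|>N$, $y\in Y_v$, and $w$ is the $N$th ancestor of $v$. By (∗), the geodesic $[y,Py]_X$ stays at distance at least $|v|-N-R-2K_1N$ from $o$. Hence $m_j\ge j-O(1)$, and Theorem 1.1(b) applies. ∎

### Proof of Corollary 1.3

Let $v_0$ be the vertex fixed by $A$. The edge groups of $H$ are trivial, so we take the edge spaces of $Y$ to be points.

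*Necessity.* By Theorem 1.1(a), $U\to G$ must have a CT map. Suppose that $t^{-\infty}$ is a limit point of $U$. For each $k$ there is then $y_k\in Y_{v_0}$ such that $[o,y_k]_X$ passes within a fixed distance of $t^{-k}o$. So $(t^ko|t^ky_k)'$ is bounded, whereas $(t^ko|t^ky_k)\to\infty$. Thus (M) fails. The case of $t^\infty$ is symmetric.

*Sufficiency.* Let $\ell\subset S$ be the axis of $t$. Each edge of $S$ lies in exactly one $H$-translate of $\ell$. Call a path $v',v,v''$ a *turn* if its two edges lie in different translates.

At a turn, the two edge spaces in $X_v$ lie near distinct cosets of $Q$. By malnormality and quasiconvexity, $E(v',v'')$ therefore has uniformly bounded diameter. By (∗), an $X$-geodesic between vertex points on the $v'$ side of $v$ projects only a bounded distance into the $v''$ side. It follows that $\mu(v_j)\to\infty$ along every ray with infinitely many turns.

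Every other ray eventually follows a translate of $\ell$. Let $W$ be the set of vertex points $y\in Y$ such that $v_0$ is the point of $\ell$ nearest to $\pi y$. We claim that $t^{\pm\infty}$ are not limit points of $W$ in $\partial X$. After passing to a subsequence, a sequence $y_n\in W$ converging to $\partial X$ is of one of three types.

* It lies in $Y_{v_0}$. Then its limit is a limit point of $U$.
* It lies in distinct sets $Y^{u_n}$ with $|u_n|=1$. By Lemma 4.1 it has the same limit as $g_0y_n\in Y_{v_0}$.
* It lies in one set $Y^u$ with $|u|=1$ and $u\notin\ell$. The paths $u,v_0,t^{\pm1}v_0$ are turns, so the geodesics $[y_1,y_n]_X$ project only a bounded distance along $\ell$.

In no case is the limit $t^{\pm\infty}$, which proves the claim.

Thus the products $(a|t^ko)'$, for $a\in W$ and $k\in\mathbb Z$, are bounded by some $C_2$. For $a\in W$ we get
$$(t^ka|t^ko)'=d_X(o,t^{-k}o)-(a|t^{-k}o)'\ge|k|-C_2 .$$
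Apply (2.1) to chains running along the orbit $t^ko$. It shows that any two points of $\bigcup_{k\ge j}t^kW$ have product $(\cdot|\cdot)'$ at least $j-O(1)$. The same holds for $\bigcup_{k\ge j}t^{-k}W$.

Translation by a fixed element of $H$ changes Gromov products by a bounded amount. So $\mu\to\infty$ along the remaining rays, and Theorem 1.1(a) applies. ∎

## 6. Sharpness and examples

**Example 6.1 (the rates are optimal).** Fix $\lambda>1$. For $j\in\mathbb Z$, let $X_j=\mathbb R$ with the metric $\lambda^j|x-x'|$. Join consecutive vertex spaces using the identity map. The resulting tree of spaces $X$ is quasi-isometric to $\mathbb H^2$.

Choose $x_0,x_1,\ldots\in[0,1]$ with $|x_{j+1}-x_j|\le1/(j+1)$. Let this sequence run monotonically from 0 to 1 and back infinitely often, pausing for $k$ steps at the $k$th reversal. For $j\ge0$, let $Y_j$ be the interval between $x_j$ and $x_{j+1}$, and let the edge space over $[j,j+1]$ be $\{x_{j+1}\}$.

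Then $Y$ is a ray, and all fibre inclusions are isometric. It is uniformly properly embedded, because far out it is monotone over any fixed number of consecutive levels. It accumulates on an interval of $\partial\mathbb H^2$, so there is no CT map.

However, $R_j\le\lambda^j$, and $m_j\ge c\log j-C$ for some $c>0$. So no exponential rate is sufficient in Theorem 1.1(c), and logarithmic growth is not sufficient in Theorem 1.1(b).

**Example 6.2 (the preimage in (1.1) is needed).** For undistorted edge groups, [HS] shows that the projection condition is equivalent to the equality
$$\Lambda(H_v)\cap\Lambda(G_e)=\Lambda(H_e)\quad\text{in }\partial G_v .$$
For distorted edge groups, this equality does not imply that a CT map exists.

Take a hyperbolic group $A=U\rtimes Q$, with $U$ and $Q$ free of finite rank at least 3, and a hyperbolic automorphism $\varphi$ of $Q$. Then $H=U*\langle t\rangle<G=A*_\varphi$ has no CT map ([HMS]; see [HS, §7.3]).

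Put $A_1=tAt^{-1}$ and $U_1=tUt^{-1}$. Split $G$ instead as the HNN extension of $G_v=A*_QA_1$ that identifies $A$ with $A_1$. Since $Q$ is malnormal and quasiconvex in both factors, $G_v$ is hyperbolic and both factors are quasiconvex in it.

The induced splitting of $H$ has vertex group $H_v=U*U_1$ and edge groups $U$ and $U_1$. The group $H_v$ is normal in $G_v$, so $H_v\to G_v$ has a CT map [M2]. The displayed equality holds because $H_v$ and $H_e$ are infinite normal subgroups of $G_v$ and $G_e$.

**Example 6.3 (distorted edge groups).** Keep $U<A$ and $U_1<A_1$ as above. Let $F$ be a free group with a hyperbolic automorphism $\psi$. Take the HNN extension of $G_v=F*A*A_1$ that sends $F*A$ to $F*A_1$, by $\psi$ on $F$ and the given isomorphism on $A$. It is $(F\rtimes_\psi\mathbb Z)*A$, which is hyperbolic.

Let $H_v=F*U*U_1$ and $H_e=F*U$. The vertex CT map exists by [M2] and Theorem 1.2 for free products. Normal forms show that (1.1) holds, even with $\Lambda_1$. The inclusion $H_e\to G_e$ is distorted, and the splitting is not acylindrical. So this elementary splitting satisfies the hypotheses of Theorem 1.2, but neither set of hypotheses in [HS].

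**Example 6.4 (the exact criterion goes beyond (1.1)).** Let $A_0=U\rtimes\langle s\rangle$ be a hyperbolic free-by-cyclic group. In Corollary 1.3, take $A=A_0*F_2$, $Q=\langle s\rangle*F_2$, and a hyperbolic automorphism $\varphi$ of $Q$. Then
$$G=A_0*_{\langle s\rangle}(Q\rtimes_\varphi\langle t\rangle)$$
is hyperbolic, and $A_0$ is quasiconvex in it. No nontrivial power of $t$ lies in $A_0$, so $t^{\pm\infty}$ are not limit points of $U$. Hence $U*\langle t\rangle\to G$ has a CT map.

On the other hand, $Q$ fixes the axis of $t$, and $s^\infty$ is a limit point of both $U$ and $Q$ in $\partial A$. So (1.1) fails. Thus the limit set condition of Theorem 1.2 is only sufficient, whereas the condition of Theorem 1.1(a) is exact.
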